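\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\del}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
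\newcommand{\ho}{\Big(\frac{d}{dt}-\Delta\Big)}
\newcommand{\Cb}{C^{2+\beta;1+\beta/2}}

\begin{document}
\title[Capillary mean curvature flow in a spacelike cone]{Capillary mean curvature flow in a spacelike cone: all dimensions and arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Si$ be a spacelike cone in Minkowski space $\R^{n+1}_1$, $n\geq 2$, not necessarily convex. We consider mean curvature flow of spacelike hypersurfaces meeting $\Si$ at a constant angle. Mean convex radial graphs flow smoothly for all time and converge, after rescaling, to a self-expander. This was known for $n=2$ and strictly convex cones. We show that singularities can form if either assumption on the initial data is dropped. Nevertheless, for exactly those angles for which an expander enclosing the apex exists, every initial hypersurface enclosing the apex has a weak flow which becomes smooth in finite time and converges to that expander.
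\end{abstract}

\maketitle

\section{Introduction}

This paper concerns spacelike hypersurfaces of Minkowski space which move by mean curvature while their boundary slides at a fixed hyperbolic angle along a spacelike cone. Such a flow cannot become null, but its boundary may try to change topology or run into the apex. W.~Klingenberg, B.~Lambert and J.~Scheuer \cite{KLS} ruled this out for surfaces in $\R^3_1$, provided that the cone is strictly convex and the initial surface is a strictly mean convex radial graph. They also proved convergence to a self-expander. We remove the restriction on the dimension and all convexity assumptions on the cone. We then show that the assumptions on the initial data are needed to prevent singularities, but play no role in the long time behaviour.

Let $n\geq2$ and write points of $\R^{n+1}_1$ as $x=(y,z)\in\R^n\times\R$, so that $\ip{x}{x}=|y|^2-z^2$. Throughout, $\phi\colon\R^n\to\R$ is positively homogeneous of degree one, smooth away from the origin, and satisfies $|D\phi|<1$. We put
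\[\cC=\{z>\phi(y)\},\qquad \Si=\del\cC\setminus\{0\},\]
and denote the future directed unit normal of $\Si$ by $\mu$. For a constant $\al>1$ we consider hypersurfaces $M_t$, with future directed unit normal $\nu$, such that
\begin{equation}\label{eq:flow}
\begin{cases}
(\del_tx)^\perp=H\nu&\text{on }M_t,\\
\del M_t\subset\Si,\\
-\ip{\nu}{\mu}=\al&\text{on }\del M_t.
\end{cases}
\end{equation}

\begin{defn}
A \emph{cap} is the graph $M$ of a smooth function $w$ over a compact, connected, smoothly bounded domain $W\subset\R^n$ with $0\notin\del W$, such that $|Dw|<1$ on $W$, $w>\phi$ in the interior of $W$, and $w=\phi$, $Dw\neq D\phi$ on $\del W$. The cap \emph{encloses the apex} if $0\in W$. It is \emph{$\al$-capillary} if $-\ip{\nu}{\mu}=\al$ on $\del M$, and \emph{graphical} if its support function $S=-\ip{x}{\nu}$ is positive. An \emph{expander} is an $\al$-capillary cap $E$ with $H=S/2$, so that $\sqrt t\,E$ solves \eqref{eq:flow}.
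\end{defn}

As in \cite{KLS}, the word graphical refers to the rays of $\cC$, see Lemma \ref{lem:radial}. Our first result extends the Riemannian case of the main theorem of \cite{KLS}.

\begin{thm}\label{thm:smooth}
Let $M_0$ be a graphical $\al$-capillary cap with $H\geq0$ and $H\not\equiv0$. Then:
\begin{enumerate}
\item Problem \eqref{eq:flow} has a classical solution for all time, which is graphical and strictly mean convex for $t>0$.
\item The hypersurfaces $t^{-1/2}M_t$ converge to a graphical expander as $t\to\infty$. Their radial graph functions converge at the rate $O(t^{-1})$ in every $C^k$ norm.
\end{enumerate}
\end{thm}

The main result makes no assumption on the curvature, the topology or the contact angle of the initial cap. Weak solutions are introduced in Definition \ref{def:weak}. They are uniformly spacelike graphs of functions $w(\cdot,t)$, which move smoothly by mean curvature inside $\cC$ and satisfy the boundary condition in the sense of barriers.

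\begin{thm}\label{thm:main}
There is a number $\al_*=\al_*(\Si)\in[1,\infty)$ with the following properties. Let $\al>1$ and let $M_0$ be any cap enclosing the apex.
\begin{enumerate}
\item An expander $E_\al$ enclosing the apex exists if and only if $\al<\al_*$. It is unique, graphical and strictly mean convex.
\item A weak solution starting from $M_0$ exists for all time. If there is a classical solution, then every weak solution agrees with it for as long as it exists.
\item If $\al<\al_*$, then every weak solution starting from $M_0$ is, after a finite time, a smooth, graphical and strictly mean convex solution of \eqref{eq:flow}. Moreover $t^{-1/2}M_t\to E_\al$ at the rate $O(t^{-1})$ in every $C^k$ norm.
\item If $\al\geq\al_*>1$, then the height of every weak solution above the apex satisfies $w(0,t)=o(\sqrt t)$.
\end{enumerate}
We always have $\al_*\leq\max(1-|D\phi|^2)^{-1/2}$. If $\phi>0$ away from the origin, then $\al_*\geq\min(1-|D\phi|^2)^{-1/2}>1$.
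\end{thm}

It is not possible to work with classical solutions alone.

\begin{thm}\label{thm:sing}\leavevmode
\begin{enumerate}
\item For every $n\geq2$, every $\Si$ and every $\al>1$ there is a graphical $\al$-capillary cap from which no classical solution exists for all time.
\item For a round cone $\phi=\kappa|y|$, $0<\kappa<1$, and every $\al$ close to $1$, the same is true of some strictly mean convex $\al$-capillary cap enclosing the apex.
\end{enumerate}
\end{thm}

\begin{rem}\leavevmode
\begin{enumerate}[(i)]
\item The Riemannian cones of \cite{KLS} have $\phi>0$ away from the origin, as do many nonconvex cones. For the round cone, $\al_*=(1-\kappa^2)^{-1/2}$.
\item It is suggested in \cite{KLS}, in view of self-shrinkers supported on a plane, that strict convexity of $\Si$ is necessary. Theorem \ref{thm:smooth} shows that the assumptions on $M_0$ already exclude such a collapse.
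\item The solution $\sqrt{t+1}\,E_\al$ shows that the rate $O(t^{-1})$ is attained.
\item We do not claim that weak solutions are unique after a singularity. Timelike cones, which form the other case of \cite{KLS}, are not treated here.
\end{enumerate}
\end{rem}

For spacelike mean curvature flow in general we refer to K.~Ecker and G.~Huisken \cite{EH}, Ecker \cite{Ecker}, and Lambert and J.~Lotay \cite{LL}. Lambert \cite{Lambert} treated the perpendicular boundary condition on a convex timelike cone in all dimensions. The boundary estimates of \cite{KLS} for other angles follow S.~Altschuler and L.~Wu \cite{AW} and depend on $\del M_t$ being a curve. Stationary capillary problems in higher dimensional Minkowski space have recently been studied by H.~Ma, J.~Ma and M.~Yang \cite{MMY} for umbilical spacelike supports, and by L.~Maniscalco \cite{Man} for timelike cylinders.

In terms of $w$, \eqref{eq:flow} is a free boundary problem of Bernoulli type. A.~Freire \cite{Freire} studied its Euclidean analogue over a hyperplane. The model case is the flame propagation problem, for which L.~Caffarelli and J.~V\'azquez \cite{CV} constructed weak solutions by singular perturbation. For that problem, see \cite{Kim} for viscosity solutions, \cite{LVW} for the agreement of weak and classical solutions, \cite{AnW} for the regularity of flat free boundaries, and \cite{LMZ} for singularities. Our treatment of weak solutions is guided by this theory, but does not use its results.

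The key to Theorem \ref{thm:smooth} is a lower bound for $S$. We compare $S$ with $P=-\al\ip{\nu}{\mu}-1$. The curvature of $M_t$ drops out of the boundary derivative of $P/S$ in every dimension, and the evolution of $P/S$ contains a good term in $|A|^2$. The function $P$ is a Lorentzian counterpart of the modified area element of Euclidean capillarity, and the way we use it goes back to N.~Korevaar \cite{Kor}, see also B.~Guan \cite{Guan}. For Theorem \ref{thm:main} we trap the weak solution between two expanding solutions. We then approximate it by a sequence of classical solutions, halving the error in each of a sequence of time steps of finite total length.

Sections \ref{sec:geom}--\ref{sec:initial} contain the set-up, the boundary identities and the first estimates, and for the most part adapt \cite{KLS}. The graphicality estimate is proved in section \ref{sec:graph}, and Theorem \ref{thm:smooth} in section \ref{sec:smooth}. Weak solutions are constructed in section \ref{sec:weak} and shown to be regular near the expander in section \ref{sec:reg}. The last two sections prove Theorems \ref{thm:main} and \ref{thm:sing}.

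\section{Geometric quantities in graph and cone coordinates}\label{sec:geom}

We write $|x|$ for the Euclidean length of the position vector, and a dot for the Euclidean product. Norms of tensors on a cap are taken in the induced metric. We fix $\beta\in(0,1)$.

\subsection*{Graphs over $\R^n$}
On a cap we have
\[v:=-\ip{\nu}{e_{n+1}}=\frac1{\sqrt{1-|Dw|^2}},\qquad \nu=v(Dw,1),\qquad S=v(w-y\cdot Dw),\]
and $H=v\cM w$, where
\[\cM w=g^{ij}(Dw)D_{ij}w,\qquad g^{ij}(p)=\de^{ij}+\frac{p^ip^j}{1-|p|^2}.\]
Problem \eqref{eq:flow} says that $w_t=\cM w$ in $W_t$, and that $w=\phi$ and $\Theta(Dw,D\phi)=\al$ on $\del W_t$. Here
\[\Theta(p,p')=\frac{1-p\cdot p'}{\sqrt{(1-|p|^2)(1-|p'|^2)}}\]
is the hyperbolic cosine of the distance in the Klein model. In particular, for $p\ne p'$,
\begin{equation}\label{eq:mono}
\frac{d}{ds}\Theta\big(p'+s(p-p'),p'\big)>0\quad\text{for }s>0,
\end{equation}
and along this segment $\Theta$ increases from $1$ to $\infty$ as the unit sphere is approached. Let $\lambda_\al<1$ be the maximum of $|p|$ over all $p$ such that $\Theta(p,D\phi(y))\leq\al$ for some $y$.

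A family of caps, possibly only of class $C^{2+\beta}$, is \emph{regular} on a compact time interval if it is bounded and its graph functions extend to a function $\psi\in\Cb_{\rm loc}$, defined for all $y\in\R^n$, with $\psi<\phi$ outside $W_t$. A \emph{classical solution} is a solution of \eqref{eq:flow} which is regular on compact time intervals and smooth after the initial time. Its caps are diffeomorphic to one another, and if one of them encloses the apex then all do.

The next lemma will be our source of initial data.

\begin{lemma}[Adjusting the angle]\label{lem:angle}
Let $w\colon W\to\R$ define a cap $M$. For small $\de>0$ there are functions $w_\de\colon W\to\R$ defining $\al$-capillary caps, such that $w_\de\to w$ uniformly and $|Dw_\de|\leq\max\{\sup|Dw|,\lambda_\al\}+o(1)$ as $\de\to0$. They are graphical if $M$ is. They are strictly mean convex if $M$ is strictly mean convex and $-\ip\nu\mu>\al$ on $\del M$.
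\end{lemma}

\begin{proof}
Put $f=w-\phi$. By \eqref{eq:mono} there is a smooth function $k>-1$ on $\del W$ with $\Theta(Dw+kDf,D\phi)=\al$. Extend it to a smooth function $k>-1$ on $W$ which vanishes near the origin, and set
\[w_\de=w+\de k(1-e^{-f/\de}).\]
Then $w_\de-\phi\geq\min\{1,1+k\}f$ and $Dw_\de=Dw+ke^{-f/\de}Df+O(\de)$, where the error vanishes on $\del W$. Where $f\geq\sqrt\de$ we have $Dw_\de=Dw+o(1)$. Elsewhere $Dw_\de$ is within $o(1)$ of the segment from $Dw$ to $Dw+kDf$, evaluated at the nearest boundary point. This proves the first claim. The second follows from
\[w_\de-y\cdot Dw_\de=(1+ke^{-f/\de})(w-y\cdot Dw)+O(\de),\]
where we used $\phi=y\cdot D\phi$. Under the assumptions of the third claim, $k\leq-c$ and $|Df|\geq c$ in a fixed collar of $\del W$. There
\[\cM w_\de\geq\cM w+(c'\de^{-1}-C)e^{-f/\de}-C\de>0,\]
while $w_\de\to w$ in $C^2$ outside the collar.
\end{proof}

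\subsection*{Cone coordinates}
Let $\Om$ be the intersection of $\cC$ with the Euclidean unit sphere $\mathbb S^n$. Every meridian from $e_{n+1}$ to $-e_{n+1}$ crosses $\Si$ once and transversally, so $\ov\Om$ is a smooth closed ball. A function $\rho$ on $\ov\Om$ has the radial graph $\{e^{\rho(\xi)}\xi\}$, which is the zero set of
\[\Phi(x)=\log|x|-\rho(x/|x|).\]
On $\ov\Om$ we let $D$ denote the round connection, and we define
\[\cP=\{(\xi,p):\xi\in\ov\Om,\ p\in T_\xi\mathbb S^n,\ \xi-p\text{ is future directed and timelike}\}.\]

\begin{lemma}\label{lem:radial}
The graphical caps are exactly the radial graphs with $(\xi,D\rho)\in\cP$. They enclose the apex and satisfy
\begin{equation}\label{eq:Drho}
\xi-D\rho=\frac{|x|v}{S}(-Dw,1).
\end{equation}
If $w$ is extended so that $w<\phi$ outside $W$, then $\Phi$ has the same sign as $z-w(y)$ on $\ov\cC\setminus\{0\}$.
\end{lemma}

\begin{proof}
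If $S>0$, then $x\mapsto x/|x|$ is a local diffeomorphism $M\to\ov\Om$ preserving interior and boundary. It is therefore a covering, and hence a diffeomorphism. The Euclidean gradient of $\Phi$ is $(\xi-D\rho)/|x|$ and $d\Phi(x)=1$. Thus $d\Phi=-\ip{\nu}{\cdot}/S$ along $M$, which is \eqref{eq:Drho}.

Conversely, if $(\xi,D\rho)\in\cP$, then the radial graph is spacelike, has $S>0$ and is transversal to $\Si$. Moreover $\Phi$ increases strictly to $\infty$ along each vertical ray in $\ov\cC\setminus\{0\}$. The remaining claims follow.
\end{proof}

\subsection*{Parabolicity and obliqueness}
A radial graph moves with normal speed $\rho_tS$. Expanding the identity $\Delta\Phi=0$ on $M_t$, we can write \eqref{eq:flow} as
\[\rho_t=\frac HS=e^{-2\rho}\big(a^{ij}(\xi,D\rho)D_{ij}\rho+a(\xi,D\rho)\big),\qquad b(\xi,D\rho):=\al+\ip\nu\mu=0.\]
Here $e^{-2\rho}a^{ij}$ is the inverse of the induced metric. The functions $a^{ij}$ and $a$ are smooth on $\cP$, and $b$ is smooth on the part of $\cP$ over $\del\Om$. The outward unit normal $N$ of $\del\Om$ is a positive multiple of $(D\phi,-1)$. By \eqref{eq:Drho}, replacing $D\rho$ by $D\rho+sN$ moves $Dw$ along the segment towards $D\phi$ with nonzero speed. Hence \eqref{eq:mono} gives
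\begin{equation}\label{eq:oblique}
N\cdot b_p(\xi,p)>0\qquad\text{for }(\xi,p)\in\cP,\ \xi\in\del\Om.
\end{equation}
With $\tau=\log t$ and $\wt\rho=\rho-\tau/2$, the rescaled caps $\wt M_\tau=t^{-1/2}M_t$ satisfy
\begin{equation}\label{eq:rescaled}
\begin{cases}
\cE[\wt\rho]:=\wt\rho_\tau-e^{-2\wt\rho}\big(a^{ij}(\xi,D\wt\rho)D_{ij}\wt\rho+a(\xi,D\wt\rho)\big)+\frac12=0&\text{in }\Om,\\
b(\xi,D\wt\rho)=0&\text{on }\del\Om.
\end{cases}
\end{equation}
The stationary solutions are the graphical expanders.

\begin{prop}\label{prop:pde}
Every graphical $\al$-capillary cap has a graphical classical solution for a short time. If a smooth solution of \eqref{eq:rescaled} on $[\tau_1,\tau_2)$ satisfies $|\wt\rho|\leq\Lambda$, $v\leq\Lambda$ and $S\geq|x|/\Lambda$, then each of its derivatives is bounded on $\ov\Om\times[\tau_1+\de,\tau_2)$ in terms of $\Si$, $\Lambda$ and $\de>0$.
\end{prop}

\begin{proof}
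By \eqref{eq:Drho}, such bounds confine $(\xi,D\wt\rho)$ to a compact subset of $\cP$. There the problem is uniformly parabolic, and uniformly oblique by \eqref{eq:oblique}. Both claims now follow from the linear theory \cite[Theorem IV.5.3]{LSU} and the H\"older gradient estimate for oblique problems \cite[Chapter XIII]{Lieberman}, as in \cite[Section 7]{KLS}.
\end{proof}

\section{Evolution equations and boundary identities}\label{sec:bdry}

Let $h(X,Y)=\ip{AX}{Y}=\ip{\ov\n_X\nu}{Y}$ and $\wh h(X,Y)=\ip{\ov\n_X\mu}{Y}$ be the second fundamental forms of $M_t$ and $\Si$. Under normal motion, $(\frac d{dt}-\Delta)x=0$ and $(\frac d{dt}-\Delta)\nu=-|A|^2\nu$. We have $\n S=-Ax^\top$ and the standard equations \cite{Ecker,Lambert}
\begin{equation}\label{eq:evol}
\begin{gathered}
\ho v=-|A|^2v,\qquad\ho H=-|A|^2H,\\
\ho S=-|A|^2S+2H,\qquad \ho\ip xx=-2n.
\end{gathered}
\end{equation}
On $\del M_t$, the vector $\mu^\top=\mu-\al\nu$ is an outward conormal of $M_t$, and $\nu^\Si=\nu-\al\mu$ is tangent to $\Si$ and normal to $\del M_t$. Both have squared length $\al^2-1$, and $(\nu^\Si)^\top=-\al\mu^\top$. Put
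\[q=\frac{\wh h(\nu^\Si,\nu^\Si)-\al h(\mu^\top,\mu^\top)}{\al^2-1}.\]
The next lemma is from \cite[Section 3]{KLS}. We recall the proof, which works in every dimension.

\begin{lemma}\label{lem:robin}
On $\del M_t$ we have $\n_{\mu^\top}H=qH$ and $\n_{\mu^\top}S=qS$.
\end{lemma}

\begin{proof}
A boundary point may be followed with velocity $V=-H\nu^\Si/(\al^2-1)$. Along its path $\frac d{dt}\nu=\n H+AV^\top$, so
\[0=\frac{d}{dt}\ip\nu\mu=\n_{\mu^\top}H+h(V^\top,\mu^\top)+\wh h(V,\nu^\Si)=\n_{\mu^\top}H-qH.\]
As $x$ is tangent to $\Si$, we have $x=Y-S\nu^\Si/(\al^2-1)$ with $Y\in T\del M_t$. Differentiating the boundary condition along $Y$, and using $\wh h(x,\cdot)=0$, gives
\[-h(Y,\mu^\top)=\wh h(Y,\nu^\Si)=\frac{S}{\al^2-1}\wh h(\nu^\Si,\nu^\Si).\]
Since $x^\top=Y+\al S\mu^\top/(\al^2-1)$, we get $\n_{\mu^\top}S=-h(x^\top,\mu^\top)=qS$.
\end{proof}

Extend $\mu$ to a smooth future directed unit timelike field on $\ov\cC\setminus\{0\}$, homogeneous of degree zero, and define
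\[P=-\al\ip\nu\mu-1\geq\al-1.\]

\begin{lemma}\label{lem:P}
If $v\leq\Lambda$ and $\al\leq\Lambda$, then with $C=C(\Si,\Lambda)$,
\begin{gather*}
P\leq C,\qquad|\n P+\al A\mu^\top|\leq\frac C{|x|},\\
\ho P\leq-|A|^2(P+1)+C\Big(\frac{|A|}{|x|}+\frac1{|x|^2}\Big).
\end{gather*}
On $\del M_t$ we have $|\n_{\mu^\top}P-qP|\leq C/|x|$.
\end{lemma}

\begin{proof}
The bound on $v$ controls the Euclidean length of $\nu$ and of an orthonormal frame $E_i$ of $M_t$. The interior estimates thus follow from
\begin{gather*}
\n_X\ip\nu\mu=h(X,\mu^\top)+\ip\nu{\ov\n_X\mu},\\
\ho\ip\nu\mu=-|A|^2\ip\nu\mu-2\sum_i\ip{AE_i}{\ov\n_{E_i}\mu}-\sum_i\ip\nu{\ov\n^2_{E_i,E_i}\mu}.
\end{gather*}
On the boundary $P=\al^2-1$. Therefore the terms containing $h$ cancel, and
\[\n_{\mu^\top}P-qP=-\wh h(\nu^\Si,\nu^\Si)-\al\ip\nu{\ov\n_{\mu^\top}\mu}.\qedhere\]
\end{proof}

\section{Initial estimates}\label{sec:initial}

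The following estimates are those of \cite[Section 4]{KLS}. They hold for all classical solutions, graphical or not.

\begin{lemma}[Spacelikeness]\label{lem:v}
We have $v\leq\max\{\sup_{M_0}v,(1-\lambda_\al^2)^{-1/2}\}$. On an expander, $v\leq(1-\lambda_\al^2)^{-1/2}$.
\end{lemma}

\begin{proof}
On the boundary $|Dw|\leq\lambda_\al$, and the maximum principle applies by \eqref{eq:evol}. On an expander, \eqref{eq:evol} becomes $\Delta v+\frac12\ip{x^\top}{\n v}\geq0$, so $v$ attains its maximum on the boundary.
\end{proof}

\begin{lemma}[Speed]\label{lem:speed}
If $H\geq0$ and $H\not\equiv0$ on $M_0$, then $H>0$ for $t>0$. For $t\geq t_0>0$,
\[\min_{M_{t_0}}\frac SH\leq\frac SH-2(t-t_0)\leq\max_{M_{t_0}}\frac SH.\]
\end{lemma}

\begin{proof}
By \eqref{eq:evol} and Lemma \ref{lem:robin}, $H$ solves a linear homogeneous Robin problem whose coefficients are bounded on compact time intervals. The first claim follows from the strong maximum principle and the Hopf lemma. The function $u=S/H-2t$ satisfies $(\frac d{dt}-\Delta)u=2\ip{\n\log H}{\n u}$ and $\n_{\mu^\top}u=0$, which gives the second.
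\end{proof}

\section{The graphicality estimate}\label{sec:graph}

\begin{prop}\label{prop:graph}
Let $M_t$, $0<t_0\leq t<T$, be a smooth graphical solution of \eqref{eq:flow} with
\[H\geq0,\qquad v\leq\Lambda,\qquad\Lambda^{-1}\leq\frac{|x|}{\sqrt t}\leq\Lambda,\qquad1+\Lambda^{-1}\leq\al\leq\Lambda.\]
Then there is $c=c(\Si,\Lambda)>0$ such that
\[\frac S{\sqrt t}\geq c\min\Big\{1,\min_{M_{t_0}}\frac S{\sqrt{t_0}}\Big\}.\]
If $M_t=\sqrt t\,E$ for an expander $E$, then $S\geq c$ on $E$.
\end{prop}

\begin{proof}
Let $\zeta$ be a smooth function on $\ov\cC\setminus\{0\}$, homogeneous of degree zero, which equals $(\phi(y)-z)/|x|$ near $\Si$. For constants $K,L\geq1$, consider the scale invariant function
\[Z=\log\frac{P\sqrt t}{S}-K\zeta-L\frac{\ip xx}{2t}.\]
On $\del M_t$ we have $\n_{\mu^\top}\zeta=(\al^2-1)\sqrt{1-|D\phi|^2}/|x|$ and $\ip x{\mu^\top}=\al S$. Lemmas \ref{lem:robin} and \ref{lem:P} give
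\[\n_{\mu^\top}Z\leq\frac{C-cK}{|x|}-\frac{L\al S}t.\]
Fix $K=K(\Si,\Lambda)$ so that this is negative for every $L$. Then $Z$ has no boundary maximum. The constants $c,C$ below are independent of $L$.

Suppose that the maximum of $Z$ over $[t_0,T']$, $T'<T$, is attained at an interior point at a time $t>t_0$. By parabolic scaling we may assume $t=1$. We claim that $S>1/L$ at this point if $L=L(\Si,\Lambda)$ is large. Suppose that $S\leq1/L$, and put $X=\n\log P-K\n\zeta$. Then $|X|\leq C(1+|A|)$, and $\n Z=0$ reads
\begin{equation}\label{eq:crit}
\n\log S=X-Lx^\top.
\end{equation}
From \eqref{eq:evol}, Lemma \ref{lem:P} and $H\geq0$ we obtain
\begin{align*}
0\leq\ho Z&\leq-\frac{|A|^2}P+C(|A|+L)+|\n\log P|^2-|\n\log S|^2\\
&\leq-c|A|^2+C(|A|+L)+2L\ip X{x^\top}-L^2|x^\top|^2,
\end{align*}
where we used \eqref{eq:crit} and $|\n\log P|^2-|X|^2\leq C(1+|A|)$.

To estimate the mixed term we use \eqref{eq:crit} again, in the form
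\[|Ax^\top|=|\n S|\leq CS(|A|+L).\]
Since $A$ is symmetric, Lemma \ref{lem:P} and $LS\leq1$ now yield
\[L|\ip X{x^\top}|\leq CL(1+|Ax^\top|)\leq C(|A|+L).\]
Finally, for large $L$ the vector $x^\top=x-S\nu$ has Euclidean length at least $1/(2\Lambda)$, so $|x^\top|\geq c$. Altogether,
\[0\leq-c|A|^2-cL^2+C(|A|+L),\]
which is false for large $L$. This proves the claim.

With $K$ and $L$ fixed, $|Z-\log(\sqrt t/S)|\leq C(\Si,\Lambda)$, and the first assertion follows. For an expander, $\max_{M_t}Z$ does not depend on $t$. It is therefore attained at some $t>t_0$, which gives the second assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

Let $[0,T)$ be the maximal interval on which a graphical classical solution exists, and fix $t_0\in(0,T)$. By Lemma \ref{lem:speed}, $H>0$ for $t>0$, and for $t\geq t_0$,
\begin{equation}\label{eq:decay}
|\wt\rho_\tau|=\Big|\frac{tH}S-\frac12\Big|\leq Ce^{-\tau}.
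\end{equation}
Hence $\wt\rho$ is bounded. Lemma \ref{lem:v} bounds $v$, and Proposition \ref{prop:graph} then gives $S\geq c|x|$. By Proposition \ref{prop:pde}, all derivatives of $\wt\rho$ remain bounded as $t\to T$. If $T$ were finite, $M_t$ would converge smoothly to a graphical $\al$-capillary cap, from which the flow could be continued. Thus $T=\infty$.

The function $\wt\rho_\tau$ solves the linearisation of \eqref{eq:rescaled}. This is a homogeneous, uniformly parabolic and uniformly oblique problem whose coefficients are bounded in every $C^k$. Schauder estimates improve \eqref{eq:decay} to $\|\wt\rho_\tau\|_{C^k(\ov\Om)}\leq C_ke^{-\tau}$ for large $\tau$. Integrating, we find a limit $\rho_\infty$ with $\|\wt\rho-\rho_\infty\|_{C^k(\ov\Om)}\leq C_k/t$. It is a stationary solution of \eqref{eq:rescaled}, and so describes a graphical expander. \qed

\section{Weak solutions}\label{sec:weak}

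\subsection*{Definition and comparison}
We define weak solutions by comparison with smooth barriers, in the spirit of \cite{BS,Kim}. Let $Q=U\times(t_1,t_2)$, with $U\subset\R^n$ bounded and open, and let $\del_pQ$ be its parabolic boundary. Let $\psi\in C^{2;1}(\ov Q)$ satisfy $|D\psi|<1$ on $\{\psi\geq\phi\}$ and $y\neq0$ on $\{\psi=\phi\}$. We call $\psi$ an \emph{upper barrier} if
\[\psi_t>\cM\psi\ \text{ on }\{\psi\geq\phi\},\qquad\Theta(D\psi,D\phi)<\al\ \text{ on }\{\psi=\phi\},\]
and a \emph{lower barrier} if $\psi_t<\cM\psi$ and $\Theta(D\psi,D\phi)>\al$ on these respective sets.

\begin{defn}\label{def:weak}
A \emph{weak solution} consists of a continuous function $w\geq\phi$ on $\R^n\times[0,\infty)$ and a closed set $\cW\supset\{w>\phi\}$, bounded on bounded time intervals, such that:
\begin{enumerate}
\item[(W1)] $w(\cdot,t)$ is $\lambda$-Lipschitz for some $\lambda<1$ independent of $t$, and $w$ is a smooth solution of $w_t=\cM w$ in $\{w>\phi,\ t>0\}$.
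\item[(W2)] If $\psi$ is an upper barrier and $w<\psi$ on $\cW\cap\del_pQ$, then $w\leq\psi$ on $\cW\cap Q$.
\item[(W3)] If $\psi$ is a lower barrier and $w>\psi$ on $\del_pQ$, then $w\geq\psi$ on $Q$.
\end{enumerate}
We write $W_t$ for the time slices of $\cW$, and $M_t$ for the graph of $w(\cdot,t)$ over $W_t$. The same definition applies on finite time intervals.
\end{defn}

Let $M^*$ be a cap with graph function $w^*$, extended so that $w^*<\phi$ outside its domain. We say that $M_t$ lies \emph{below} $M^*$ if $w(\cdot,t)\leq w^*$ on $W_t$, and \emph{above} $M^*$ if $w(\cdot,t)\geq w^*$ on $\R^n$. If both hold, then $M_t=M^*$. When a regular family of caps serves as a barrier, we take $U$ to be a ball so large that the lateral conditions in (W2) and (W3) hold automatically.

\begin{lemma}\label{lem:comp}\leavevmode
\begin{enumerate}[(i)]
\item A classical solution, with $w$ extended by $\phi$, is a weak solution.
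\item Let $M_t$ be a weak solution and let $M_t^*$, $t\in[t_1,t_2]$, be a classical solution enclosing the apex. If $M_{t}$ lies below, or above, $M_{t}^*$ for $t=t_1$, then it does so for all $t\in[t_1,t_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Lemma \ref{lem:v} gives (W1). For (W2) and (W3), consider a first point of contact with a barrier. It cannot lie in $\{w>\phi\}$, because the differential inequality is strict. For an upper barrier it thus lies on $\del W_t$, where $D(\psi-\phi)=sD(w-\phi)$ with $s\geq1$. A lower barrier has $D\psi\neq D\phi$ at the point of contact, so this point again lies on $\del W_t$, and the same relation holds with $0<s\leq1$. Both cases contradict \eqref{eq:mono}.

(ii) Put $f=w^*-\phi$. Near $\{f=0\}$ we have $|Df|\geq c$ and $|w^*_t-\cM w^*|\leq C|f|^\beta$. Subtracting $K_0|f|^{2+\beta}$ from $w^*$ on $\{f<0\}$ increases $w_t^*-\cM w^*$ by at least $K_0(c|f|^\beta-C|f|^{1+\beta})$ where $|f|$ is small. We may therefore choose the extension $w^*\in C^{2;1}$ so that $w_t^*\geq\cM w^*$ in a neighbourhood of $\{f\geq0\}$.

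Let $\vartheta\colon\R\to[\frac12,2]$ be smooth, with $\vartheta'(0)=-L$, and constant outside an interval so short that $\vartheta(f)$ is constant near $y=0$. Set
\[\psi_\pm=w^*\pm\de'\vartheta(f),\qquad\de'=\de e^{Kt}.\]
On $\{\psi_\pm=\phi\}$ we have $|f|\leq2\de'$, and hence $|\Theta(Dw^*,D\phi)-\al|\leq C\de'$ with $C$ independent of $L$. Also $D\psi_\pm-D\phi=(1\pm\de'\vartheta'(f))Df$. For large $L$ and small $\de'$, \eqref{eq:mono} gives
\[\pm\big(\Theta(D\psi_\pm,D\phi)-\al\big)\leq(C-cL)\de'<0.\]
On $\{\psi_\pm\geq\phi\}$ we have $\pm(\del_t\psi_\pm-\cM\psi_\pm)\geq(K/2-C_L)\de'>0$ for large $K$. So $\psi_+$ is an upper and $\psi_-$ a lower barrier for small $\de$. Apply (W2) or (W3), and let $\de\to0$.
\end{proof}

\subsection*{Existence}
By mollifying $\phi$ near the origin, choose a smooth function $\phi_1$ with $\phi_1=\phi$ outside $B_1$, $|\phi_1-\phi|\leq\frac12$ and $\sup|D\phi_1|<1$. Put $\phi_\ep(y)=\ep\phi_1(y/\ep)$, so that $|D^2\phi_\ep|\leq C/(\ep+|y|)$.

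\begin{prop}\label{prop:exist}
Every cap $M_0$ enclosing the apex is the initial value of a weak solution which satisfies
\begin{equation}\label{eq:holder}
|w(y,t)-w(y,t')|\leq C\sqrt{|t-t'|}.
\end{equation}
Here $C$ depends only on $\Si$, $\al$ and an upper bound for $v$ on $M_0$.
\end{prop}

\begin{proof}
We use a singular perturbation as in \cite{CV}, but with a reaction term which switches off at large slopes. Let $w_0$ be the graph function of $M_0$ extended by $\phi$, and let $W^0$ be the domain of $M_0$. Choose $\lambda<1$ larger than the Lipschitz constants of $w_0$ and $\phi_1$, and such that $\Theta(p,D\phi_1)>\al$ whenever $|p|\geq\lambda$. Let $\Gamma$ be a smooth function which is positive on $(-\infty,\al)$ and zero on $[\al,\infty)$. Let $\chi$ be a smooth function with
\[\chi=-1\text{ on }(-\infty,-1],\quad\chi\geq0\text{ on }[0,\infty),\quad\chi=1\text{ on }[1,2],\quad\chi=0\text{ on }[3,\infty).\]
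On $\R^n$ we solve
\begin{equation}\label{eq:pen}
\del_tw_\ep=\cM w_\ep-\ep^{-2}\chi(f_\ep/\ep)\,\Gamma\big(\Theta(Dw_\ep,D\phi_\ep)\big),\qquad f_\ep:=w_\ep-\phi_\ep,
\end{equation}
starting from the mollification of $w_0$ at scale $\ep/2$. Initially $f_\ep\geq-\ep$, and $f_\ep\leq\ep$ outside $W^0$.

\emph{Step 1: Estimates.} For a short time there is a solution for which $f_\ep$ and its derivatives are bounded. The last term of \eqref{eq:pen} vanishes where $|Dw_\ep|\geq\lambda$. So on the set where a derivative of $w_\ep$ in a unit direction exceeds $\lambda$, that derivative solves a linear homogeneous equation without zeroth order term. The maximum principle gives $|Dw_\ep|\leq\lambda$. Also $\sup|f_\ep|$ grows at most linearly in $t$. By the interior H\"older gradient estimate \cite[Chapter XII]{Lieberman} and Schauder theory, $w_\ep$ exists for all time. For small $\ep$ the function $\phi_\ep-\ep$ is a subsolution, so $f_\ep\geq-\ep$.

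Let $r>0$, and suppose that $f_\ep(y_0,t_0)\geq3r+3\ep$. At time $t_0$, $w_\ep$ lies strictly between the functions
\[w_\ep(y_0,t_0)\pm\Big(r+\frac{|y-y_0|^2+C_1(t-t_0)}r\Big).\]
At a first point of contact with $t-t_0\leq r^2/C_1$, the gradient bound gives $|y-y_0|\leq r/2$, and hence $f_\ep>3\ep$. There $\del_tw_\ep=\cM w_\ep$, which is impossible if $C_1=C_1(n,\lambda)$ is large. Thus $|f_\ep(y_0,t)-f_\ep(y_0,t_0)|\leq2r$ for $0\leq t-t_0\leq r^2/C_1$. On any time interval of length $r^2/C_1$ we can apply this from the first moment, if there is one, at which $f_\ep(y_0,\cdot)\geq3r+3\ep$. Since $f_\ep\geq-\ep$, we get
\[|w_\ep(y,t)-w_\ep(y,t')|\leq C\big(\sqrt{|t-t'|}+\ep\big).\]

Along a sequence $\ep\to0$, to which we now restrict, $w_\ep$ converges locally uniformly to a function $w\geq\phi$ which satisfies $w(\cdot,0)=w_0$ and \eqref{eq:holder}. Interior estimates give (W1). Let $\cW$ be the set of accumulation points, as $\ep\to0$, of points at which $f_\ep>\ep$. It is closed and contains $\{w>\phi\}$.

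\emph{Step 2: Lower barriers.} Let $\psi$ be as in (W3). For small $\ep$ we have $w_\ep>\psi$ on $\del_pQ$. At a first point of contact $\psi\geq\phi-2\ep$, so $\psi_t<\cM\psi$ there by compactness. At that point either $f_\ep\geq3\ep$, or the point is close to $\{\psi=\phi\}$ and $\Theta(D\psi,D\phi_\ep)>\al$. In both cases the last term of \eqref{eq:pen} vanishes, a contradiction. This proves (W3).

\emph{Step 3: Upper barriers.} Let $m$ be smooth and convex, with $m(s)=1$ for $s\leq0$ and $m(s)=s$ for $s\geq2$. For an upper barrier $\psi$ put
\[\psi_\ep=\phi_\ep+\ep\,m\Big(\frac{\psi-\phi_\ep}\ep\Big)\geq\max\{\psi,\phi_\ep+\ep\}.\]
For small $\ep$ this is a supersolution of \eqref{eq:pen}. That is clear where $\psi-\phi_\ep\geq2\ep$. Elsewhere $(\psi_\ep-\phi_\ep)/\ep\in[1,2]$ and $D\psi_\ep=(1-m')D\phi_\ep+m'D\psi$, with $m'=0$ except close to $\{\psi=\phi\}$. By \eqref{eq:mono}, $\Theta(D\psi_\ep,D\phi_\ep)\leq\al'$ there, for some $\al'<\al$ independent of $\ep$. So the reaction term has size at least $c\ep^{-2}$, whereas $|\del_t\psi_\ep|+|\cM\psi_\ep|\leq C\ep^{-1}$.

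Suppose that for all small $\ep$,
\begin{equation}\label{eq:hyp}
w_\ep\leq\psi\quad\text{on }\{f_\ep>\ep\}\cap\del_pQ.
\end{equation}
Then $w_\ep\leq\psi_\ep$ on $\del_pQ$, and hence on $\ov Q$. Where $f_\ep>\ep$, this forces $\psi>\phi_\ep$ and $w_\ep\leq\psi+\ep$. Therefore $w\leq\psi$ on $\cW\cap Q$, and also on $\cW\cap(U\times\{0\})$ if $t_1=0$. By the definition of $\cW$, the hypothesis of (W2) implies \eqref{eq:hyp}. This proves (W2).

\emph{Step 4: The set $\cW$.} Step 3 also applies on $U=\R^n$ to
\[\psi=\phi_1+R(1+t)-\si\sqrt{1+|y|^2},\]
with $\si$ small and $R$ large, because $\psi_\ep=\phi_\ep+\ep$ outside a compact set. Hence $\cW$ is bounded on bounded time intervals.

Clearly $W_0\supset W^0$. If $\ov B_r(y_0)$ is disjoint from $W^0$, then
\[\psi=\phi+\si\big(|y-y_0|^2-r^2/2\big)+Rt\]
is an upper barrier over $B_r(y_0)$ for small $\si$ and large $R$. By continuity of $w$, it satisfies \eqref{eq:hyp} on a short time interval. As $\psi(y_0,0)<\phi(y_0)$, we get $y_0\notin W_0$. Thus $W_0=W^0$.
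\end{proof}

\section{Regularity close to an expander}\label{sec:reg}

In this section $M_t$ is a weak solution with $w(0,t)>0$ for all $t$, and $\wt M_\tau=t^{-1/2}M_t$. A ray may meet $\wt M_\tau$ many times. For a function $\psi$ on $\ov\Om$ we write $\wt M_\tau\leq\psi$ if $\log|x|\leq\psi(x/|x|)$ for every $x\in\wt M_\tau$. Other inequalities, such as $|\wt M_\tau-\psi|\leq\ep$, are read in the same way.

\begin{lemma}\label{lem:radcomp}
Let $\psi\in\Cb(\ov\Om\times[\tau_1,\tau_2])$ satisfy $(\xi,D\psi)\in\cP$.
\begin{enumerate}[(i)]
\item $\wt M_\tau$ lies below, respectively above, the radial graph of $\psi$ if and only if $\wt M_\tau\leq\psi$, respectively $\wt M_\tau\geq\psi$.
\item If $\cE[\psi]>0$, $b(\xi,D\psi)>0$ and $\wt M_{\tau_1}<\psi$, then $\wt M_\tau\leq\psi$ for $\tau\in[\tau_1,\tau_2)$. The same holds with these four inequalities reversed.
\end{enumerate}
\end{lemma}

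\begin{proof}
Undoing the rescaling, $\psi$ defines a regular family of caps with domains $W_t^*$ and extended graph function $w^*$. By Lemma \ref{lem:radial}, an inequality between $\wt M_\tau$ and $\psi$ is equivalent to the same inequality between $w$ and $w^*$ on $W_t$.

If $w>w^*$ on $W_t$, then $W_t\cap W_t^*\subset\{w>\phi\}$. So this intersection is open and closed in $W_t^*$, and it contains the origin. Hence $W_t^*\subset W_t$, and $w>w^*$ on $\R^n$. Applying this to $\psi-\de$ and letting $\de\to0$ completes the proof of (i). Part (ii) now follows from (W2) and (W3).
\end{proof}

The next result belongs to the family of theorems stating that flatness implies regularity, compare \cite{AnW,Savin}.

\begin{prop}\label{prop:reg}
Let $\rho_\infty$ describe a graphical expander, and let $\lambda$ be as in {\rm(W1)}. There is $\ep_0=\ep_0(\Si,\rho_\infty,\lambda)>0$ with the following property. If $|\wt M_\tau-\rho_\infty|\leq\ep_0$ for $\tau\in[\tau_0,\tau_0+1)$, then the flow is a smooth, graphical and strictly mean convex solution for $\tau\in(\tau_0+\frac12,\tau_0+1)$.
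\end{prop}

\begin{proof}
By scaling we may take $\tau_0=0$. Let $\|\cdot\|$ denote the $\Cb$ norm. The map
\[\rho\mapsto\big(\cE[\rho],\ b(\xi,D\rho)-b(\xi,D\rho)|_{\tau=0},\ \rho|_{\tau=0}\big)\]
is smooth near $\rho_\infty$ in $\Cb(\ov\Om\times[0,1])$. It takes values in the product of $C^{\beta;\beta/2}$, the space of $C^{1+\beta;(1+\beta)/2}$ boundary data vanishing at $\tau=0$, and $C^{2+\beta}(\ov\Om)$. Its derivative at $\rho_\infty$ is an isomorphism by \cite[Theorem IV.5.3]{LSU}. The inverse function theorem gives $\de_0\in(0,\frac12)$ such that:
\begin{itemize}
\item[$(*)$] Initial data which satisfy the boundary condition and are $\de_0$-close to $\rho_\infty$ in $C^{2+\beta}$ have a solution of \eqref{eq:rescaled} for a unit of time. The map from the data to the solution is Lipschitz from $C^{2+\beta}$ to $\Cb$.
\end{itemize}
We take $\de_0$ so small that gradients which are $2\de_0$-close to $D\rho_\infty$ lie in a compact subset of $\cP$. Let $d$ be a smooth function on $\ov\Om$ which is positive in $\Om$ and equals the distance to $\del\Om$ near $\del\Om$.

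\smallskip
\emph{Claim.} Let $\ep=r^4$ be sufficiently small and $0\leq\tau_1\leq\frac12$. Suppose that $\rho$ solves \eqref{eq:rescaled} on $[\tau_1,1]$, that $\|\rho-\rho_\infty\|\leq\de_0/2$, and that $|\wt M_\tau-\rho|\leq\ep$ on $[\tau_1,1)$. Then there is a solution $\rho'$ on $[\tau_1+2r,1]$ with
\[\|\rho'-\rho\|\leq Cr,\qquad|\wt M_\tau-\rho'|\leq\ep/2\quad\text{on }[\tau_1+2r,1).\]

\emph{Step 1: The interior.} Put $\tau'=\tau_1+r^2$ and $t'=e^{\tau'}$. We show that over $\{d\geq r\}$, the set $\wt M_{\tau'}$ is the radial graph of a function $\rho(\cdot,\tau')+u$ with
\begin{equation}\label{eq:u}
|u|\leq\ep,\qquad|D^ju|\leq C\ep r^{-j}\quad(j\leq3).
\end{equation}
Let $M_t^*$ be the unrescaled caps described by $\rho$, with graph function $w^*$. By Lemma \ref{lem:radcomp}(i), $M_t$ lies between $e^{-\ep}M_t^*$ and $e^\ep M_t^*$. Hence $|w-\max\{w^*,\phi\}|\leq C\ep$.

Let $(y_0,z_0)\in M_{t'}^*$ lie on a ray with $d\geq r$. Then $w^*-\phi\geq cr$ on a cylinder $B_{cr}(y_0)\times(t'-c^2r^2,t']$, for a small constant $c$. Since $\ep=r^4$, we also have $w>\phi$ there. On this cylinder $w$ and $w^*$ solve the same quasilinear equation, with slopes bounded away from $1$. On a smaller cylinder, interior estimates give $|D^jw|+|D^jw^*|\leq C_jr^{1-j}$ for all $j\geq1$. The linear equation for $w-w^*$ then gives $|D^j(w-w^*)|\leq C_j\ep r^{-j}$.

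After magnification by $1/r$ about $(y_0,z_0)$, the two graphs are thus bounded in $C^4$, are $C\ep/r$-close in $C^3$, and are uniformly transversal to the rays. All points of $M_{t'}$ on the ray through $(y_0,z_0)$ lie within distance $C\ep$ of that point. So there is exactly one of them, and the implicit function theorem gives \eqref{eq:u}.

\emph{Step 2: A new classical solution.} Let $0\leq\eta\leq1$ vanish on $\{d\leq r\}$, equal $1$ on $\{d\geq2r\}$, and satisfy $|D^j\eta|\leq C_jr^{-j}$. Then $\|\eta u\|_{C^3}\leq C\ep r^{-3}=Cr$. By $(*)$ there is a solution $\rho'$ on $[\tau',1]$ with initial value $\rho(\cdot,\tau')+\eta u$, and $\|\rho'-\rho\|\leq Cr$. At time $\tau'$,
\begin{equation}\label{eq:collar}
\wt M_{\tau'}=\rho'\ \text{ over }\{d\geq2r\},\qquad|\wt M_{\tau'}-\rho'|\leq\ep\ \text{ over }\{d\leq2r\}.
\end{equation}

\emph{Step 3: The error in the collar decays.} Write $s=\tau-\tau'$ and $\theta=r^2+s\leq2$, and put
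\[\omega=3\Big(\frac{r^2}\theta\Big)^\kappa\exp\Big(Ks-d-\frac{\gamma d^2}\theta\Big).\]
The positive constants $\gamma$, $\kappa$, $K$ will not depend on $r$. Hence $\ep(\omega+|D\omega|)=O(r^3)$ is as small as we wish. Let $\wh a^{ij}$ be the leading coefficients of \eqref{eq:rescaled} evaluated at $\rho'\pm\ep\omega$. Since $\rho'$ is bounded in $C^2$, there are constants $c,C$, independent of $\gamma,\kappa,K$, such that
\begin{align*}
\pm\frac{\cE[\rho'\pm\ep\omega]}{\ep\omega}&\geq\del_s\log\omega-\wh a^{ij}D_{ij}\log\omega-C|D\log\omega|^2-C\\
&\geq K-C+(\gamma-C\gamma^2)\frac{d^2}{\theta^2}+\frac{c\gamma|Dd|^2-\kappa}\theta.
\end{align*}
Choose $\gamma\leq\frac18$ with $C\gamma\leq\frac12$. Since $d^2+|Dd|^2$ has a positive lower bound, we can choose $\kappa>0$ with $\kappa\leq\gamma d^2/4+c\gamma|Dd|^2$ on $\ov\Om$. For $K>C$ the right hand side is then positive.

On $\del\Om$ we have $D\omega=\omega N$, so $\pm b(\xi,D\rho'\pm\ep D\omega)>0$ by \eqref{eq:oblique}. At $s=0$, $\omega$ is positive everywhere and exceeds $1$ on $\{d\leq2r\}$. By \eqref{eq:collar} and Lemma \ref{lem:radcomp}(ii), $|\wt M_\tau-\rho'|\leq\ep\omega$ on $[\tau',1)$. For $s\geq r$ and small $r$ we have $\omega\leq3e^Kr^\kappa\leq\frac12$. This proves the claim.

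\smallskip
We now iterate the claim, starting from $\rho_\infty$, with $\ep_k=2^{-k}\ep_0$ and $r_k=\ep_k^{1/4}$. If $\ep_0$ is small, then $\sum2r_k\leq\frac12$ and $\sum Cr_k\leq\de_0/2$, so the iteration can be continued indefinitely. The resulting solutions converge in $\Cb(\ov\Om\times[\frac12,1])$ to a solution $\rho$ with $\rho\leq\wt M_\tau\leq\rho$ on $[\frac12,1)$. By Lemma \ref{lem:radcomp}(i), $\wt M_\tau$ is the radial graph of $\rho$. It is smooth for $\tau>\frac12$ by Schauder theory, and $tH/S=\rho_\tau+\frac12\geq\frac12-\de_0>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Part (2) follows from Proposition \ref{prop:exist} and Lemma \ref{lem:comp}.

\subsection*{Expanders and the critical angle}
Let $E$ be an expander enclosing the apex. For small $a>0$, $\sqrt a\,E$ lies below $E$. By Lemma \ref{lem:comp}, $\sqrt{t+a}\,E$ lies below $\sqrt{t+1}\,E$ for all $t\geq0$. Thus $E$ lies below $sE$ for all $s>1$ close to $1$, and differentiating at $s=1$ gives $S\geq0$. So $H=S/2\geq0$, with strict inequality above the apex. Lemma \ref{lem:speed} shows that $H>0$, and hence $S>0$.

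If $E'$ is another such expander, then $\sqrt{t+1}\,E'$ lies below $\sqrt{t+a}\,E$ for some large $a$ and all $t\geq0$. Dividing by $\sqrt t$ and letting $t\to\infty$, we see that $E'$ lies below $E$. By symmetry, $E=E'$.

Let $I$ be the set of $\al>1$ for which $E_\al$ exists. By Lemma \ref{lem:angle} and Theorem \ref{thm:smooth}, $\al\in I$ whenever some strictly mean convex graphical cap has $-\ip\nu\mu>\al$ on its whole boundary. Conversely, for $\al\in I$ such a cap is obtained from $E_\al$ by replacing $w$ with $w+\de\eta(w-\phi)$, where $\de>0$ is small and $\eta$ is a cutoff function equal to $1$ near $\del W$ and $0$ near the origin. Hence $I=(1,\al_*)$ for some $\al_*\in[1,\infty]$.

The graph function of $E_\al$ satisfies $\cM w>0$, so it attains its maximum on $\del W$. At that point $Dw$ and $D\phi-Dw$ are nonnegative multiples of the outward normal of $W$. Thus $Dw$ lies on the segment from $D\phi$ to $0$, and
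\[\al\leq\Theta(0,D\phi)=(1-|D\phi|^2)^{-1/2}.\]
This is the upper bound for $\al_*$. If $\phi>0$ away from the origin, then for small $\de>0$ the function $w=1+\de|y|^2$ defines a strictly mean convex graphical cap close to $\{z=1\}\cap\ov\cC$. Letting $\de\to0$ gives the lower bound. This proves (1) and the estimates for $\al_*$.

\subsection*{The case $\al<\al_*$}
The cap $M_0$ lies between $\sqrt a\,E_\al$ and $\sqrt{a'}\,E_\al$ for some $0<a<a'$. By Lemma \ref{lem:comp}, $M_t$ lies between $\sqrt{t+a}\,E_\al$ and $\sqrt{t+a'}\,E_\al$. So $w(0,t)>0$ and
\[|\wt M_\tau-\rho_\infty|\leq\tfrac12\log(1+a'e^{-\tau}),\]
where $\rho_\infty$ describes $E_\al$. By Proposition \ref{prop:reg}, $M_{T_0}$ is a strictly mean convex, graphical, $\al$-capillary cap for some $T_0$. By Lemma \ref{lem:comp}, from then on $M_t$ coincides with the solution given by Theorem \ref{thm:smooth}. Its rescaled limit is $E_\al$ by uniqueness. The time shift by $T_0$ changes $\wt\rho$ only by a spatial constant of size $O(1/t)$. This proves (3).

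\subsection*{The case $\al\geq\al_*>1$}
Let $\al'\in I$, and let $w_{\al'}$ be the graph function of $E_{\al'}$. The caps $\sqrt{2(t+a)}\,E_{\al'}$ move with normal speed $2H>H$. They therefore form an upper barrier for every angle larger than $\al'$. Taking $a$ large, we obtain
\[\limsup_{t\to\infty}\frac{w(0,t)}{\sqrt t}\leq\sqrt2\,w_{\al'}(0).\]
Applied to $\sqrt{t+1}\,E_{\al''}$, the same barrier shows that $E_{\al''}$ lies below $\sqrt2\,E_{\al'}$ for all $\al''\in(\al',\al_*)$.

It remains to show that $\inf_{\al''\in I}w_{\al''}(0)=0$. Suppose not. Since graph functions extended by $\phi$ are $1$-Lipschitz, $|x|$ is then bounded below, as well as above, on $E_{\al''}$ as $\al''\uparrow\al_*$. By Lemma \ref{lem:v} and Propositions \ref{prop:graph} and \ref{prop:pde}, a subsequence converges smoothly to a graphical expander with angle $\al_*$. This contradicts $\al_*\notin I$, and proves (4). \qed

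\section{Proof of Theorem \ref{thm:sing}}

\subsection*{A graphical cap which pinches}
Write $y=(y_1,y')$. We construct a thin cap which is much narrower near the apex than near $y=e_1$. Fix $\si\in(0,1)$ so small that $\sup|D\phi_1|+5\si<1$, and that $|p-D\phi|\leq5\si$ implies $\Theta(p,D\phi)<\al$. We will choose a constant $B\geq1$ depending on $\Si$ and $\si$, then $0<s\leq1/(3B)$, and finally $0<\ep\leq s$. Put
\[k(y_1)=s+y_1-\frac{y_1^2}2\leq1,\qquad f=\si\Big(\ep k(y_1)-\sqrt{\ep^2s^2/4+|y'|^2}\Big).\]
The function $f$ is smooth and concave, so $f-y\cdot Df\geq f(0)>0$. On the compact convex set $W_0=\{f\geq0\}$ we have $|y'|\leq\ep$ and $|Df|\leq2\si$. For small $\de\leq\si\ep/2$, the function $\phi_\de+f$ therefore defines a graphical cap over $W_0$. Note that $f(e_1)>\si\ep/2$.

Let $0\leq\vartheta(y_1)\leq1$ be smooth, equal to $1$ for $|y_1|\leq s/2$ and to $0$ for $|y_1|\geq s$. For $0\leq t\leq3s\ep^2$ define
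\[\psi=\phi_{\si\ep/2}+\si\ep G,\qquad G=k+\vartheta+\frac{(B\vartheta-1)t-|y'|^2}{\ep^2}.\]
For $|y|\leq\si\ep/2$ we have $G\geq\frac34$ and $\psi>\phi$. For all other $y$ we have $\psi-\phi=\si\ep G$. Hence $\{\psi\geq\phi\}=\{G\geq0\}$, and on this set $|y_1|\leq4$ and $|y'|^2\leq3\ep^2$. There, for small $\ep$, $|D(\si\ep G)|\leq5\si$. Using $g^{ij}\geq\de^{ij}$ and $n\geq2$, we also find
\[\psi_t-\cM\psi\geq\frac\si\ep(B\vartheta+1)-C_s\ep-\frac{C_0}{\si\ep+|y|},\qquad C_0=C_0(\Si,\si).\]
Take $B=\max\{1,C_0/\si^2\}$. Considering $|y_1|\leq s/2$ and $|y_1|\geq s/2$ separately, we see that the right hand side is positive for small $\ep$. Thus $\psi$ is an upper barrier.

On $W_0$, with $Y=|y'|/\ep\leq1$, we have
\[\psi(\cdot,0)-(\phi_\de+f)=(\phi_{\si\ep/2}-\phi_\de+\si\ep\vartheta)+\si\ep\big(\sqrt{s^2/4+Y^2}-Y^2\big)>0.\]
Lemma \ref{lem:angle} now gives a graphical $\al$-capillary cap $M_0$ over $W_0$, whose graph function satisfies $w_0<\psi(\cdot,0)$ and $w_0(e_1)-\phi(e_1)\geq\si\ep/2$. On $M_0$, $v$ is bounded independently of $s$ and $\ep$.

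Consider the weak solution from Proposition \ref{prop:exist} at time $t_1=2s\ep^2$. By (W2), $W_{t_1}\subset\{G\geq0\}$. On the hyperplane $\{y_1=s\}$ we have $G\leq k(s)-2s<0$, so $W_{t_1}$ misses this hyperplane. On the other hand, \eqref{eq:holder} gives
\[w(e_1,t_1)-\phi(e_1)\geq\big(\si/2-C\sqrt{2s}\big)\ep>0\]
if $s$ is small. If a classical solution existed beyond time $t_1$, then by Lemma \ref{lem:comp} the set $W_{t_1}$ would be connected and would contain both $0$ and $e_1$. This is a contradiction, and (1) is proved.

\subsection*{A mean convex cap with a hole}
For a round cone we may choose $\phi_1$ radial and convex, with $\phi_1\geq\phi$ and $\cM\phi_1>0$. Let $W=\ov B_5\setminus B_1(3e_1)$, and let $f$ be a smooth function, positive in the interior of $W$, with $f=0$ and $Df\neq0$ on $\del W$. For small $\si>0$, $\phi_1+\si f$ defines a strictly mean convex cap over $W$. For every $\al>1$ smaller than the minimum of $-\ip\nu\mu$ on its boundary, Lemma \ref{lem:angle} turns it into a strictly mean convex $\al$-capillary cap.

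If a classical solution starting from this cap existed for all time, then Lemma \ref{lem:speed} would give $S>0$ for large $t$. By Lemma \ref{lem:radial}, $W$ would then be diffeomorphic to a ball, which it is not. This proves (2). \qed

\end{document}
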